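\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tQ}{\tilde Q}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{On-Policy Mirror Descent with Temporal Difference Learning:\\ Last-Iterate Sample Complexity without Exploration Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
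\maketitle

\begin{abstract}
We study policy mirror descent with a temporal difference critic (TD-PMD) when all data come from the policy being trained. Known guarantees for TD-PMD and related single-loop actor-critic methods need an exploratory behavior policy or assumptions that make exploration automatic, and their constants can be exponential in the horizon. We show that neither is needed if the critic is multiplied by a number slightly below one at each iteration. The resulting algorithm uses no behavior policy, visit counts, importance weights or transition model. On \emph{every} episodic MDP with $S$ states, $A$ actions and horizon $H$, its last iterate after $K$ episodes has expected error $O(\sqrt{H^5SA\log A/K})$ plus a lower-order term. This is optimal in $S$, $A$ and $K$ up to $\sqrt{\log A}$. Up to logarithms, the same rate holds with high probability for all iterates simultaneously. With a constant step size, the algorithm has regret $\tilde O(H^{9/4}\sqrt{SAK})$ with high probability, even under bandit feedback from an adaptive adversary. On a single trajectory of an ergodic discounted MDP, it has on-policy last-iterate sample complexity $\tilde O(\varepsilon^{-2})$.
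\end{abstract}

\section{Introduction}
Reinforcement learning (RL) asks an agent to find a good policy from the data that its own actions produce. Our main model is an episodic Markov decision process (MDP) $(\calS,\calA,H,P,c,\mu)$ with $S=|\calS|$ states and $A=|\calA|\ge2$ actions. An episode starts from $s_1\sim\mu$. At step $h\le H$, the agent draws $a_h\sim\pi(\cdot|h,s_h)$, pays $c(h,s_h,a_h)\in[0,1]$, and moves to $s_{h+1}\sim P(\cdot|h,s_h,a_h)$. A reward $r$ corresponds to the cost $c=1-r$. The agent knows neither $P$ nor $c$, and wants to solve
\[
J^*:=\min_\pi J(\pi),\qquad J(\pi):=\E\Big[\sum_{h=1}^H c(h,s_h,a_h)\,\Big|\,\pi\Big].
\]
Discounted MDPs are treated in Section~\ref{sec:markov}.

Policy mirror descent (PMD) with the entropy mirror map, also known as natural policy gradient, replaces a policy $\pi^-$ by
\begin{equation}\label{eq:pmd}
\pi^+(\cdot|h,s)=\underset{p\in\Delta(\calA)}{\arg\min}\ \big\{\eta\langle p,Q(h,s,\cdot)\rangle+\KL(p\,\|\,\pi^-(\cdot|h,s))\big\}\ \propto\ \pi^-(\cdot|h,s)\,e^{-\eta Q(h,s,\cdot)}.
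\end{equation}
In TD-PMD, the critic $Q$ receives one round of temporal difference (TD) updates between two policy updates.

\subsection{Related works}
\paragraph{PMD and TD-PMD.} The convergence and sample complexity of PMD are developed in \cite{Lan,Xiao}. The methods of \cite{LiLan,JuLan} use online data, with an inner loop that evaluates each policy. TD-PMD is analyzed with exact updates or a generative model in \cite{Geist,LiuLiWei}. Our starting point is the work of Li, Chen, Liu and Wei \cite{source}, who prove an $O(\varepsilon^{-2})$ last-iterate sample complexity for TD-PMD under Markov data. Both of their algorithms draw the updated action from a fixed behavior policy. Their bound is proportional to $\tilde\sigma_b^{-5}$, where $\tilde\sigma_b$ is the smallest stationary probability of a state-action pair under the sampling scheme.

\paragraph{Single-loop actor-critic.} For tabular on-policy natural actor-critic, Khodadadian et al.\ \cite{Khod} obtain $\tilde O(\varepsilon^{-6})$, using forced exploration and ergodicity of all policies. Kumar et al.\ \cite{Kumar} reach $O(\varepsilon^{-2})$ under a sufficient exploration assumption. Hamza and Chen \cite{Hamza} reach $\tilde O(\varepsilon^{-2})$ for the last iterate assuming only irreducibility. Their method is off-policy, and their bound grows at least as $\tilde\sigma_b^{-4}$.

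\paragraph{Policy optimization with exploration.} Exploration assumptions can be avoided by adding count-based bonuses \cite{Shani,Wu,Vlearning}. These methods control the regret, which is an average over the executed policies. Liu et al.\ \cite{ULI} control every executed policy, by a policy elimination method that is not computationally efficient.

For adversarial costs with bandit feedback, Jin et al.\ \cite{Jin20} obtain regret $\tilde O(H^2S\sqrt{AK})$. Here and below, bounds are converted to $S$ states per step. The dependence on $S$ was reduced to $\sqrt S$ under full information in \cite{Tiapkin}, and under bandit feedback by Kulkarni et al.\ \cite{Kulkarni}, who introduce artificial feedback delays. Levy et al.\ \cite{Levy} give a model-free policy optimization method with regret $\tilde O(H^{9/4}\sqrt{SAK})$ against an oblivious adversary. Li and Tsuchiya \cite{LiTsuchiya} attain the minimax leading term $\tilde O(H^{3/2}\sqrt{SAK})$ by optimizing over occupancy measures; see also Zhang \cite{Zhang}.

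\paragraph{Other related ideas.} Favoring actions that have not been tried recently goes back to Sutton's Dyna-Q+ \cite{Sutton}. Waiting times replace importance weights in geometric resampling \cite{NeuBartok}, and the mean of our critic has the form of the implicit exploration estimator \cite{NeuIX}. To pass from averages to last iterates we use techniques from stochastic convex optimization: comparison with earlier iterates \cite{Shamir,Jain}, linearly decreasing step sizes \cite{Zamani,Defazio}, and self-bounding variances \cite{Harvey}.

\subsection{Motivation and main contributions}
A bound in terms of $\tilde\sigma_b$ presumes that exploration has already been solved. For any behavior policy fixed in advance, there is a combination lock with two states per step in which the one rewarding action is reached with probability at most $A^{-H}$. We therefore ask whether TD-PMD can explore by itself. Our algorithm, \emph{Decayed TD-PMD}, takes the expected TD update of \cite{source}, samples from the current policy, and adds the line $Q\leftarrow e^{-\lambda}Q$. We prove the following.
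\begin{itemize}
\item \textbf{Last iterate on every MDP.} The last policy is $\varepsilon$-optimal in expectation after $O(H^5SA\log A\,\varepsilon^{-2})+\tilde O(H^2SA\,\varepsilon^{-1})$ episodes (Theorem~\ref{thm:last}). With step sizes of order $k^{-1/2}$, with high probability every executed policy $\pi_k$ has error $\tilde O(\sqrt{H^5SA/k})$ (Theorem~\ref{thm:all}). To our knowledge, these are the first last-iterate guarantees for a single-loop actor-critic method that are polynomial in $S$, $A$ and $H$ on all MDPs.
\item \textbf{Adaptive adversaries.} With a constant step size, the regret is $\tilde O(H^{9/4}\sqrt{SAK})$ with high probability, with no burn-in term, even when the costs depend on the whole past (Theorem~\ref{thm:regret}). This is the rate that \cite{Levy} obtains for costs fixed in advance.
\item \textbf{One trajectory.} In the ergodic discounted setting of \cite{Khod}, the on-policy sample complexity improves from $\tilde O(\varepsilon^{-6})$ to $\tilde O(\varepsilon^{-2})$, without forced exploration (Theorem~\ref{thm:markov}).
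\end{itemize}
The analysis never shows that the critic is accurate. Its step size is one, so it need not be. We instead add to the usual divergence a term that is \emph{linear} in the critic and absorbs the critic's bias. This Lyapunov function vanishes when the comparator equals the current policy, which is what yields last-iterate bounds.

Our bounds are not optimal in the horizon. The lower bounds are $\Omega(H^3SA\,\varepsilon^{-2})$ episodes and $\Omega(\sqrt{H^3SAK})$ regret \cite{Domingues}. Also, we measure error at the initial distribution, whereas the last-iterate bounds of \cite{source,Hamza} use the supremum norm. Table~\ref{tab} summarizes the comparison.

\begin{table}[ht]
\centering\small
\caption{Sample complexity of tabular PMD and actor-critic methods.}\label{tab}
\vspace{0.15cm}
\begin{tabular}{llllll}
\toprule
 & Sampling & Critic & Requirement & Metric & Complexity\\
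\midrule
\cite{LiLan} & On-policy & Inner loop & Ergodicity & Average-time & $\tilde O(\varepsilon^{-2})$\\
\cite{Khod} & Forced exploration & TD & Ergodicity & Last-iterate & $\tilde O(\varepsilon^{-6})$\\
\cite{source} & Behavior policy & TD & $\tilde\sigma_b>0$ & Last-iterate & $O(\varepsilon^{-2})$\\
\cite{Hamza} & Behavior policy & TD & $\tilde\sigma_b>0$ & Last-iterate & $\tilde O(\varepsilon^{-2})$\\
\midrule
Theorem~\ref{thm:last} & On-policy, episodic & TD & None & Last-iterate & $O(\varepsilon^{-2})$\\
Theorem~\ref{thm:all} & On-policy, episodic & TD & None & Every iterate & $\tilde O(\varepsilon^{-2})$\\
Theorem~\ref{thm:markov} & On-policy, no restarts & TD & Ergodicity & Last-iterate & $\tilde O(\varepsilon^{-2})$\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:prelim} collects preliminaries. Sections~\ref{sec:episodic} and~\ref{sec:markov} treat episodic data and a single Markov trajectory. Section~\ref{sec:proofs} contains the deferred proofs, and Section~\ref{sec:conclusion} concludes.

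\section{Preliminary}\label{sec:prelim}
\subsection{More on MDP}
Write $x=(h,s,a)$, and let $\P^\pi$ be the law of an episode under $\pi$. The occupancy measure is $q^\pi(x)=\P^\pi(s_h=s,a_h=a)$. It has total mass $H$, and we set $q^\pi(h,s)=\sum_aq^\pi(h,s,a)$. Let $\calX$ be the set of triples that the uniform policy reaches with positive probability. No policy reaches any other triple, so all sums over $x$ run over $\calX$. Put $N:=HSA\ge|\calX|$, and fix an optimal policy $\pi^*$.

The Bellman operator is
\[
[\calF^\pi Q](h,s,a)=c(h,s,a)+\E_{s'\sim P(\cdot|h,s,a)}\langle\pi(\cdot|h+1,s'),Q(h+1,s',\cdot)\rangle,
\]
where the second term is zero for $h=H$. By the chain rule,
\[
D(\pi\|\pi'):=\sum_{h,s}q^\pi(h,s)\,\KL(\pi(\cdot|h,s)\,\|\,\pi'(\cdot|h,s))=\KL(\P^\pi\|\P^{\pi'}).
\]

\begin{lemma}[Performance difference lemma \cite{Kakade,Shani}]\label{lem:pdl}
For all policies $\pi,\pi'$ and every $Q$,
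\[
J(\pi')-J(\pi)=\langle q^\pi-q^{\pi'},Q-\calF^{\pi'}Q\rangle+\sum_{h,s}q^\pi(h,s)\langle\pi'(\cdot|h,s)-\pi(\cdot|h,s),Q(h,s,\cdot)\rangle.
\]
\end{lemma}
\begin{proof}
Let $V(h,s)=\langle\pi'(\cdot|h,s),Q(h,s,\cdot)\rangle$. Telescoping along an episode gives
$J(\pi)-\E_\mu V(1,s_1)=\sum_xq^\pi(x)([\calF^{\pi'}Q](x)-V(h,s))$.
For $\pi'$ in place of $\pi$, the right side equals $\langle q^{\pi'},\calF^{\pi'}Q-Q\rangle$. Subtract the two identities.
\end{proof}

\subsection{More on TD-PMD}
At each $(h,s)$, the update \eqref{eq:pmd} satisfies the three-point identity
$\eta\langle\pi^+-\pi,Q\rangle=\KL(\pi\|\pi^-)-\KL(\pi\|\pi^+)-\KL(\pi^+\|\pi^-)$.
Together with Lemma~\ref{lem:pdl}, it gives
\begin{equation}\label{eq:three}
\eta\,(J(\pi^+)-J(\pi))\le D(\pi\|\pi^-)-D(\pi\|\pi^+)+\eta\langle q^\pi-q^{\pi^+},Q-\calF^{\pi^+}Q\rangle .
\end{equation}
The next lemma says that a bounded critic changes every occupancy by a small \emph{relative} amount. Its proof is in Section~\ref{pf:shift}.

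\begin{lemma}\label{lem:shift}
Let $\pi^-$ have full support, let $0\le Q\le H$, and let $\pi^+$ be given by \eqref{eq:pmd}.
\begin{enumerate}
\item[\textup{(a)}] $|\log(\pi^+/\pi^-)|\le\eta H$, and $|\log(q^{\pi^+}/q^{\pi^-})|\le\eta H^2$ on $\calX$.
\item[\textup{(b)}] For $\rho\in(0,1/2]$, $\ q^{\pi^+}+\rho\ge\exp\big(-\eta\sqrt{H^3\log(1/\rho)}\big)(q^{\pi^-}+\rho)$.
\item[\textup{(c)}] If $\eta H^2\le1$, then $D(\pi\|\pi^+)\le2D(\pi\|\pi^-)+2\eta^2H^4$ for every $\pi$.
\end{enumerate}
\end{lemma}

We also need a standard device for last iterates \cite{Shamir,Zamani,Defazio}.

\begin{lemma}\label{lem:suffix}
Let $\eta_k>0$ and $\Gamma_j=\sum_{k=j}^K\eta_k$. Suppose that real numbers $\Delta_k$, $e_k$ and $C_0$ satisfy
\[
\sum_{k=1}^K\eta_k\Delta_k\le C_0+\sum_{k=1}^Ke_k,\qquad\sum_{k=j+1}^K\eta_k(\Delta_k-\Delta_j)\le\sum_{k=j+1}^Ke_k\quad(1\le j<K).
\]
Then $\Delta_K\le C_0/\Gamma_1+\sum_{k=1}^Ke_k/\Gamma_k$.
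\end{lemma}
\begin{proof}
Let $\bar\Delta_j=\Gamma_j^{-1}\sum_{k\ge j}\eta_k\Delta_k$. Then
\[
\bar\Delta_{j+1}-\bar\Delta_j=\frac{\eta_j}{\Gamma_j}(\bar\Delta_{j+1}-\Delta_j)\le\Big(\frac1{\Gamma_{j+1}}-\frac1{\Gamma_j}\Big)\sum_{k>j}e_k.
\]
Sum over $j$, and use $\bar\Delta_K=\Delta_K$ and the assumed bound on $\bar\Delta_1$.
\end{proof}

\section{Decayed TD-PMD with On-Policy Episodic Data}\label{sec:episodic}
This section makes no assumption on the MDP. The method is given in Algorithm~\ref{alg}. It stores only the policy and the critic.

\begin{algorithm}[ht]
\small
\caption{Decayed TD-PMD}\label{alg}
\begin{algorithmic}
\STATE \textbf{Input:} step sizes $\eta_1\ge\dots\ge\eta_K>0$ and decay rates $\lambda_k>0$. Let $Q^0=0$ and let $\pi_0$ be uniform.
\FOR{$k=1,\dots,K$}
\STATE \textbf{(Decay)} $\tQ^k=e^{-\lambda_k}Q^{k-1}$.
\STATE \textbf{(Policy update)} $\pi_k(a|h,s)\propto\pi_{k-1}(a|h,s)\exp(-\eta_k\tQ^k(h,s,a))$ for all $(h,s,a)$.
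\STATE \textbf{(Sampling)} Run $\pi_k$ for one episode, visiting $x_h=(h,s_h,a_h)$ for $h=1,\dots,H$.
\STATE \textbf{(Critic update)} Set $Q^k=\tQ^k$ at unvisited triples. For each $h$, with $\tQ^k(H+1,\cdot,\cdot)=0$, set
\[
Q^k(x_h)=c(x_h)+\langle\pi_k(\cdot|h+1,s_{h+1}),\tQ^k(h+1,s_{h+1},\cdot)\rangle.
\]
\ENDFOR
\STATE \textbf{Output:} $\pi_K$.
\end{algorithmic}
\end{algorithm}

Let $\calG_k$ be the history before episode $k$, and let $\E_k=\E[\,\cdot\,|\calG_k]$. Write
\[
q_k=q^{\pi_k},\qquad y_k=\calF^{\pi_k}\tQ^k,\qquad\eta_0=\eta_1 .
\]
The quantities $\tQ^k$, $\pi_k$, $q_k$ and $y_k$ are $\calG_k$-measurable. By induction, the entries of $Q^k$, $\tQ^k$ and $y_k$ at step $h$ lie in $[0,H-h+1]$, so Lemma~\ref{lem:shift} applies to every policy update. Given $\calG_k$, a triple $x$ is visited with probability $q_k(x)$, and its new value then has mean $y_k(x)$. Hence, entrywise,
\begin{equation}\label{eq:mean}
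\E_kQ^k=\tQ^k+q_k\,(y_k-\tQ^k).
\end{equation}
For a comparator $\pi$, inequality \eqref{eq:three} becomes
\begin{equation}\label{eq:basic}
\eta_k(J(\pi_k)-J(\pi))\le D_{k-1}-D_k+\eta_k\calE_k,\qquad D_k:=D(\pi\|\pi_k),\quad\calE_k:=\langle q^\pi-q_k,\tQ^k-y_k\rangle,
\end{equation}
and $D_0\le H\log A$. The bias term $\calE_k$ is the difficulty, because the comparator may use triples that $\pi_k$ almost never visits.

To see what the decay does, freeze $q_k=q$, $y_k=y$ and $\lambda_k=\lambda$. By \eqref{eq:mean}, the mean of $\tQ^k$ tends to $qy/(q+e^\lambda-1)$. Rarely visited triples therefore look cheap, and the TD update passes this optimism to earlier steps. Moreover, a sample stays in the critic for about $1/q$ iterations, and the actor uses it in each of them. It thus receives the weight $1/q$ although $q$ is never computed. When the policy moves, this weight is distorted. We choose $\lambda_k$ so that the decay outweighs the distortion.

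\subsection{Decayed TD-PMD with linearly decreasing step sizes}
Let $R_k=q^\pi/q_k$ and define the Lyapunov function
\[
\calL_k(\pi):=D_k+\eta_k\sum_x\big(R_k(x)-1\big)Q^k(x).
\]
For each $k$ it is a bounded random variable, by Lemma~\ref{lem:shift}(a). Note that $\calL_0(\pi)\le H\log A$ and $\calL_j(\pi_j)=0$.

\begin{lemma}\label{lem:lyap}
Let $\lambda_k=\eta_kH^2$. For every $\calG_k$-measurable policy $\pi$,
\[
\eta_k(J(\pi_k)-J(\pi))\le\calL_{k-1}(\pi)-\E_k\calL_k(\pi)+NH(\eta_{k-1}-\eta_k+\eta_k^2H^2).
\]
\end{lemma}
\begin{proof}
Since $(R_k-1)q_k=q^\pi-q_k$, equation \eqref{eq:mean} gives
\[
\E_k\calL_k(\pi)=D_k+\eta_k\sum_x(R_k-1)\tQ^k-\eta_k\calE_k .
\]
By Lemma~\ref{lem:shift}(a), $R_k\le e^{\lambda_k}R_{k-1}$. As the critic is nonnegative, $\eta_kR_k\tQ^k\le\eta_{k-1}R_{k-1}Q^{k-1}$. Also,
\begin{equation}\label{eq:price}
\eta_{k-1}Q^{k-1}-\eta_k\tQ^k\le H(\eta_{k-1}-\eta_k+\eta_k\lambda_k).
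\end{equation}
Therefore $\eta_k\sum_x(R_k-1)\tQ^k\le\calL_{k-1}(\pi)-D_{k-1}+NH(\eta_{k-1}-\eta_k+\eta_k\lambda_k)$. Substitute the resulting bound on $\eta_k\calE_k$ into \eqref{eq:basic}.
\end{proof}

The ratio $R_0$ can be as large as $A^H$. It does not enter the bound because $Q^0=0$.

\begin{theorem}\label{thm:last}
Run Algorithm~\ref{alg} with $\lambda_k=\eta_kH^2$ and
\[
\eta_k=\eta\,\frac{K-k+1+M}{K},\qquad M=\frac K{1+\log K},\qquad\eta=\frac1{2H}\sqrt{\frac{\log A}{NK}}.
\]
On every episodic MDP,
\[
\E J(\pi_K)-J^*\le8\sqrt{\frac{H^5SA\log A}K}+\frac{3H^2SA(1+\log K)^2}K .
\]
\end{theorem}
\begin{proof}
Let $\Delta_k=\E J(\pi_k)-J^*$ and $e_k=NH(\eta_{k-1}-\eta_k+2\eta_k^2H^2)$. Sum Lemma~\ref{lem:lyap} with $\pi=\pi^*$ and use $\calL_K\ge-\eta_KNH$. This gives the first hypothesis of Lemma~\ref{lem:suffix} with $C_0=H\log A+\eta_KNH$.

Next take $\pi=\pi_j$ and sum over $k>j$. Here $\calL_j(\pi_j)=0$. By Lemma~\ref{lem:shift}(a), $R_K\ge1-H^2\sum_{k>j}\eta_k$, so $\calL_K(\pi_j)\ge-NH^3\sum_{k>j}\eta_k^2$. This gives the second hypothesis. Hence
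\[
\Delta_K\le\frac{H\log A+\eta_KNH}{\Gamma_1}+NH\sum_{k=1}^K\frac{\eta_{k-1}-\eta_k+2\eta_k^2H^2}{\Gamma_k}.
\]
With $m=K-k+1$ we have $\Gamma_k\ge\eta m(m+M)/(2K)$. It follows that $\Gamma_1\ge\eta K/2$ and
\[
\sum_k\frac{\eta_k^2}{\Gamma_k}\le\frac{2\eta}K\sum_{m=1}^K\Big(1+\frac Mm\Big)\le4\eta,\qquad\sum_k\frac{\eta_{k-1}-\eta_k}{\Gamma_k}\le\sum_{m=1}^K\frac2{mM}\le\frac{2(1+\log K)^2}K .
\]
Since $\eta_K/\Gamma_1\le1/K$, we obtain $\Delta_K\le2H\log A/(\eta K)+8\eta NH^3+3NH(1+\log K)^2/K$. Insert the value of $\eta$.
\end{proof}

\begin{remark}
As in the last-iterate bound of \textup{\cite{source}}, the $\varepsilon^{-2}$ term carries no logarithm of $\varepsilon$. The parameters depend only on $S$, $A$, $H$ and $K$. The theorem also covers every discounted MDP that can be restarted from $\mu$. Use the costs $\gamma^{h-1}c$ and truncate at $H=\lceil(1-\gamma)^{-1}\log(2/((1-\gamma)\varepsilon))\rceil$. This yields a time-dependent $\varepsilon$-optimal policy from $\tilde O(SA(1-\gamma)^{-6}\varepsilon^{-2})$ transitions.
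\end{remark}

\subsection{Decayed TD-PMD with square-root step sizes}
An on-policy method executes all of its iterates, so we would like each of them to be good. For $K\ge2$ and $\delta\in(0,1)$, set
\begin{equation}\label{eq:params}
\ell=\log\frac{AK^2}\delta,\qquad G=\lceil24H^2\ell\rceil,\qquad\eta_k=\frac1{\sqrt{NG\max\{k,NG\}}},\qquad\lambda_k=2G\eta_k .
\end{equation}
The following high-probability counterpart of Lemma~\ref{lem:lyap} is proved in Section~\ref{pf:window}.

\begin{lemma}\label{lem:window}
Use the parameters \eqref{eq:params} and fix $0\le j<n\le K$. If $j\ge1$, let $\pi=\pi_j$. If $j=0$, let $\pi=\pi^*$ and assume $n\ge NG$. Define the deterministic numbers
\[
W=\sum_{k=j+1}^n\eta_k^2,\qquad u=2D_j+18NHGW+G^2\eta_{j+1}^2 .
\]
With probability at least $1-e^{-\ell}$, the following implication holds: if $J(\pi_k)\ge J(\pi)$ for all $j<k\le n$, then $\sum_{k=j+1}^n\eta_k(J(\pi_k)-J(\pi))\le u$.
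\end{lemma}

\begin{theorem}\label{thm:all}
Run Algorithm~\ref{alg} with the parameters \eqref{eq:params}. On every episodic MDP, with probability at least $1-\delta$,
\[
\forall\,1\le n\le K:\qquad J(\pi_n)-J^*\le900\sqrt{\frac{H^5SA\,\ell^3}n}.
\]
\end{theorem}
\begin{proof}
By a union bound, Lemma~\ref{lem:window} holds for all admissible pairs $(j,n)$ with probability at least $1-\delta$. We work on this event. For $n\le NG$ the claimed bound exceeds $H$, because $G\le25H^2\ell$. So let $n>NG$, and put
\[
\Delta_k=J(\pi_k)-J^*,\qquad b(m)=\min_{n-m<k\le n}\Delta_k,\qquad\omega=NHG\eta_n=\frac H{n\eta_n}=H\sqrt{\frac{NG}n}.
\]
Since $\eta_k^2\le1/(NGk)$ and $G\eta_1\le1$, the case $j=0$ gives $\sum_{k\le n}\eta_k\Delta_k\le H(2\log A+19+18\log n)$. Let $m_0$ be the power of two in $(n/4,n/2]$. The left side is at least $m_0\eta_nb(m_0)$, so
\[
b(m_0)\le\omega\,(8\log A+76+72\log n).
\]
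Now let $m\in\{2,4,\dots,m_0\}$, and let $j$ attain the minimum in $b(m)$. If $j>n-m/2$, then $b(m/2)=b(m)$. Otherwise we apply the lemma to $(j,n)$, whose premise holds by the choice of $j$. As $\eta_{j+1}^2\le2\eta_n^2$,
\[
\frac m2\,\eta_n\big(b(m/2)-b(m)\big)\le\sum_{k=j+1}^n\eta_k(\Delta_k-\Delta_j)\le2\eta_n^2(18NHGm+G^2).
\]
In both cases $b(m/2)\le b(m)+72\omega+4G^2\eta_n/m$. Sum over $m$. Since $NH\ge2H^2$, we have $4G^2\eta_n\le50\ell\omega$, and therefore
\[
\Delta_n=b(1)\le\omega\,(8\log A+76+176\log n+50\ell)\le176\,\ell\omega,
\]
where we used $\ell\ge2$. Finally, $\omega\le5\sqrt{H^5SA\ell/n}$.
\end{proof}

\begin{remark}
This is a uniform last-iterate guarantee of the kind studied in \textup{\cite{ULI}}, here for the randomized policies $\pi_n$. It costs $O(HSA)$ memory and $O(HSA)$ operations per episode. The budget $K$ enters the parameters only through $\ell$.
\end{remark}

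\subsection{Decayed TD-PMD with constant step size}
We now let the costs change. In episode $k$, the cost function $c_k$ is any $\calG_k$-measurable function with values in $[0,1]$. It may thus be chosen by an adversary who knows $P$, all past episodes and $\pi_k$. The agent sees $c_k$ only at the visited triples. Let $J_k$ be the objective with cost $c_k$, and define $y_k$ using $c_k$. Then \eqref{eq:mean} holds unchanged, and \eqref{eq:basic} holds with $J_k$ in place of $J$.

The best policy in hindsight is now random. We therefore control the bias at each triple separately. The proof of the next lemma is in Section~\ref{pf:optimism}.

\begin{lemma}\label{lem:optimism}
Let $K\ge3$, $\eta_k=\eta$, $\kappa=\eta\sqrt{H^3\log K}$ and $\lambda_k=\lambda=2\kappa+1/K$. For each $x\in\calX$ and $L>0$, with probability at least $1-e^{-L}$,
\[
\sum_{k=1}^K\big(\tQ^k(x)-y_k(x)\big)\le\frac{HL}\kappa .
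\]
\end{lemma}

\begin{theorem}\label{thm:regret}
Let $\delta\in(0,1)$, $L=\log(2N/\delta)$ and $G_0=\sqrt{H^3\log K}$. Run Algorithm~\ref{alg} with the parameters of Lemma~\ref{lem:optimism} and $\eta=\sqrt{L/(G_0NK)}$. Against every adaptive adversary, with probability at least $1-\delta$,
\[
\max_\pi\sum_{k=1}^K\big(J_k(\pi_k)-J_k(\pi)\big)\le7H^{9/4}\sqrt{SAKL}\,(\log K)^{1/4}.
\]
\end{theorem}
\begin{proof}
The claimed bound equals $7H\sqrt{G_0NKL}$. It is trivial for $K<N$, so assume $K\ge N$. By \eqref{eq:basic}, the regret against $\pi$ is at most
\[
\frac{H\log A}\eta+\Big\langle q^\pi,\sum_k(\tQ^k-y_k)\Big\rangle+\sum_k\langle q_k,y_k-\tQ^k\rangle .
\]
By Lemma~\ref{lem:optimism} and a union bound over $\calX$, with probability at least $1-\delta/2$ the second term is at most $H^2L/\kappa\le HL/\eta$ for all $\pi$ at once.

By \eqref{eq:mean}, the third term equals $\sum_k\E_kZ_k$, where $Z_k=\sum_x(Q^k-\tQ^k)\in[-H^2,H^2]$. The sum of the $Z_k$ telescopes up to the decay, so $\sum_kZ_k\le NH(1+\lambda K)$. By the Azuma--Hoeffding inequality, $\sum_k(\E_kZ_k-Z_k)\le H^2\sqrt{2KL}$ with probability at least $1-\delta/2$. The regret is therefore at most
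\[
\frac{2HL}\eta+2\eta G_0NHK+2NH+H^2\sqrt{2KL}.
\]
The first two terms add up to $4H\sqrt{G_0NKL}$. Since $K\ge N$ and $G_0N\ge2H^2$, the last two add up to at most $3H\sqrt{G_0NKL}$.
\end{proof}

\section{Decayed TD-PMD with On-Policy Markov Data}\label{sec:markov}
We turn to the data model of \cite{source}: one trajectory of a discounted MDP, without restarts. In this section policies are stationary, $x=(s,a)$, $H:=(1-\gamma)^{-1}$, and
\[
J(\pi)=\langle d^\pi,c\rangle,\qquad d^\pi(s,a)=\sum_{t\ge0}\gamma^t\,\P(s_t=s,a_t=a\,|\,s_0\sim\mu,\pi).
\]
The distribution $\mu$ is arbitrary and need not be known. The operator $\calF^\pi$ has a factor $\gamma$ before its second term, and $D$ is weighted by $d^\pi(s)=\sum_ad^\pi(s,a)$. With $d^\pi$ in place of $q^\pi$, the proofs of Lemma~\ref{lem:pdl} and of \eqref{eq:three} are unchanged.

Without restarts, an agent can be trapped forever, so some recurrence is necessary. We assume ergodicity of all policies, as in \cite{Khod}. The assumption concerns states only and places no lower bound on action probabilities.

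\begin{assumption}\label{ass}
There are $\tilde\nu>0$ and an integer $\tau\ge1$ such that, for every policy $\pi$, the state transition matrix $P_\pi$ has a stationary distribution $\nu^\pi\ge\tilde\nu$, and $d_{TV}(P_\pi^t(s,\cdot),\nu^\pi)\le2^{-\lfloor t/\tau\rfloor}$ for all $s$ and $t$.
\end{assumption}

The initialization, decay and policy update are those of Algorithm~\ref{alg}. In iteration $k$, the agent continues the trajectory for $B+1$ transitions under $\pi_k$. With $(s,a,s')$ the last of them, it sets
\[
Q^k(s,a)=c(s,a)+\gamma\langle\pi_k(\cdot|s'),\tQ^k(s',\cdot)\rangle
\]
and keeps $Q^k=\tQ^k$ elsewhere. Apart from the decay, this is Expected TD-PMD of \cite{source} with $\alpha=1$ and $\vartheta=0$, run on-policy. We use constant parameters with
\begin{equation}\label{eq:params2}
B=\tau\lceil\log_2(4K/\tilde\nu)\rceil,\qquad\lambda=\eta H(B+H)+1/K,
\end{equation}
and write $C=2AH/\tilde\nu$. The next lemma is proved in Section~\ref{pf:markov}.

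\begin{lemma}\label{lem:markov}
Under Assumption~\ref{ass} and \eqref{eq:params2}, the numbers $\Delta_k=\E J(\pi_k)-J^*$ satisfy the hypotheses of Lemma~\ref{lem:suffix} with $\eta_k=\eta$, $C_0=H\log A+\eta CH$ and $e_k=7\eta CH\lambda$.
\end{lemma}

\begin{theorem}\label{thm:markov}
Suppose that Assumption~\ref{ass} holds, and let $\ell_K=1+\log K$. Use \eqref{eq:params2} with $\eta^2=\tilde\nu\log A/(14AH^2(B+H)K\ell_K)$. For every $\mu$,
\[
\E J(\pi_K)-J^*\le8\sqrt{\frac{AH^4(B+H)\ell_K\log A}{\tilde\nu K}}+\frac{16AH^2\ell_K}{\tilde\nu K}.
\]
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:suffix} and~\ref{lem:markov} give
\[
\Delta_K\le\frac{H\log A}{\eta K}+\frac{CH}K+7CH\lambda\ell_K\le\frac{H\log A}{\eta K}+\frac{14\eta AH^3(B+H)\ell_K}{\tilde\nu}+\frac{16AH^2\ell_K}{\tilde\nu K}.
\]
The chosen $\eta$ makes the first two terms equal, and $2\sqrt{14}<8$.
\end{proof}

\begin{remark}
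For $\varepsilon\le H$, the number of transitions needed is
$K(B+1)=\tilde O\big(A\,\tau(\tau+H)H^4\,\tilde\nu^{-1}\varepsilon^{-2}\big)$.
The quantity $A/\tilde\nu$ plays the role that $1/\tilde\sigma_b$ plays for a uniform behavior policy. It appears here to the first power, against the fifth in \textup{\cite{source}} and the fourth in \textup{\cite{Hamza}}. Their off-policy results, however, need recurrence only under the behavior policy.
\end{remark}

\section{Proofs of critical lemmas}\label{sec:proofs}
\subsection{Proof of Lemma~\ref{lem:shift}}\label{pf:shift}
(a) The factor $e^{-\eta Q}$ and the normalizer in \eqref{eq:pmd} both lie in $[e^{-\eta H},1]$. This gives the first claim. Consequently $f:=\log(d\P^{\pi^-}/d\P^{\pi^+})$ satisfies $|f|\le\eta H^2$, which gives the second.

(b) For $v\in[0,1]$, let $\pi_v\propto\pi^-e^{-v\eta Q}$. Fix $x\in\calX$ and write $q=q^{\pi_v}(x)$. Then $dq/dv=-\eta q\,\E^{\pi_v}[Z\,|\,x\text{ is visited}]$, where
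\[
Z=\sum_{h=1}^H\big(Q(h,s_h,a_h)-\langle\pi_v(\cdot|h,s_h),Q(h,s_h,\cdot)\rangle\big).
\]
The summands are martingale differences, each confined to an interval of length $H$. Thus $\E^{\pi_v}e^{\theta Z}\le e^{\theta^2H^3/8}$. By Jensen's inequality, $\theta\,\E^{\pi_v}[Z\,|\,x\text{ is visited}]\le\log(1/q)+\theta^2H^3/8$ for all $\theta>0$. Optimizing over $\theta$ gives
\[
\frac{dq}{dv}\ge-\eta q\sqrt{H^3\log(1/q)}\ge-\eta(q+\rho)\sqrt{H^3\log(1/\rho)}.
\]
The last step is clear for $q\ge\rho$. For $q<\rho$ it holds because $q\sqrt{\log(1/q)}$ increases on $(0,1/2]$. Integrate over $v$.

(c) By the Donsker--Varadhan inequality,
\[
D(\pi\|\pi^+)-D(\pi\|\pi^-)=\E^\pi f\le D(\pi\|\pi^-)+\log\E^{\pi^-}e^f.
\]
We have $\E^{\pi^-}e^{-f}=1$, and $e^f+e^{-f}\le2+2f^2$ for $|f|\le1$. Hence $\E^{\pi^-}e^f\le1+2\eta^2H^4$. \qed

\subsection{Proof of Lemma~\ref{lem:window}}\label{pf:window}
The parameters \eqref{eq:params} satisfy $G\eta_k\le1/2$ and $0\le\eta_{k-1}-\eta_k\le\eta_k^2$. We replace the linear term of $\calL_k$ by a logarithmic one. Set $t=G/(12Hu)$ and, for $j\le k\le n$,
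\[
z_k=t\eta_k(R_k-1),\qquad\Psi_k=\sum_x\log(1+z_kQ^k).
\]
Then $\Psi_j=0$, because either $R_j=1$ or $Q^j=0$.

\paragraph{Step 1: a lower bound.} We claim that $\eta_k(1-R_k)\le H^2W$ for $j\le k\le n$. For $\pi=\pi_j$, Lemma~\ref{lem:shift}(a) gives $1-R_k\le H^2\sum_{i=j+1}^k\eta_i$, and $\eta_k\le\eta_i$ in this sum. For $\pi=\pi^*$, the condition $n\ge NG$ gives $W\ge NG\eta_1^2=\eta_1$. This proves the claim. Since $u\ge18NHGW$ and $N\ge H$,
\begin{equation}\label{eq:lower}
z_kH\ge-tH^3W\ge-\tfrac12,\qquad\text{and hence}\qquad\Psi_k\ge-2tNH^3W\ge-2tNHGW.
\end{equation}
For $j<k\le n$, define entrywise
\[
X=1+z_k\tQ^k,\qquad X^-=1+z_{k-1}Q^{k-1},\qquad\beta=tGH\eta_k^2,\qquad g=\frac{tG\eta_k^2R_k\tQ^k}X .
\]
By \eqref{eq:lower}, $X\ge1/2$ and $X^-\ge1/2$. Writing $t\eta_kR_k=z_k+t\eta_k$, we get
\[
0\le g\le G\eta_k+2\beta=G\eta_k+\frac{G^2\eta_k^2}{6u}\le1 .
\]

\paragraph{Step 2: the gain from the decay.} Since $\lambda_k\ge\eta_kH^2+G\eta_k$, Lemma~\ref{lem:shift}(a) yields
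$\eta_{k-1}R_{k-1}Q^{k-1}\ge(1+G\eta_k)\,\eta_kR_k\tQ^k$.
The right side of \eqref{eq:price} is at most $3GH\eta_k^2$. Together these give $X^-+3\beta\ge X(1+g)$. Using $\log(X^-+3\beta)\le\log X^-+6\beta$ and $\log(1+g)\ge g/2$, we obtain
\begin{equation}\label{eq:gain}
\sum_x\log X\le\Psi_{k-1}-\frac12\sum_xg+6N\beta .
\end{equation}

\paragraph{Step 3: the noise of the TD update.} We have $\Psi_k-\sum_x\log X=\sum_{h=1}^H\log U_h$, where $U_h$ is the value of $(1+z_kQ^k)/X$ at the triple visited at step $h$. Its conditional mean is
\[
\E_kU_h=1+\sum_{x\text{ at step }h}\frac{q_kz_k(y_k-\tQ^k)}X .
\]
By H\"older's inequality, $\E_k\prod_hU_h^{1/H}\le\prod_h(\E_kU_h)^{1/H}$. Therefore
\begin{align*}
H\log\E_k\exp\Big(\frac{\Psi_k-\sum_x\log X}H\Big)
&\le\sum_x\frac{q_kz_k(y_k-\tQ^k)}X\\
&=-t\eta_k\calE_k+\sum_x\frac{q_kz_k^2\,\tQ^k(\tQ^k-y_k)}X .
\end{align*}
The divergence between Bernoulli laws with means $p$ and $q$ is at least $(p-q)^2/(2\max\{p,q\})$. By data processing, $(q^\pi-q_k)^2/q_k\le2D_k(R_k+1)$ at every $x$. On the $\calG_k$-measurable event $\{D_k\le3u\}$ we have $2tHD_k\le G/2$. Each term of the last sum is then at most
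\[
\frac{2t^2\eta_k^2D_k(R_k+1)H\tQ^k}X\le\frac{tG\eta_k^2(R_k+1)\tQ^k}{2X}\le\frac g2+\beta .
\]
The terms $g/2$ cancel against \eqref{eq:gain}. Thus, on $\{D_k\le3u\}$,
\begin{equation}\label{eq:super}
\E_k\exp\Big(\frac{\Psi_k-\Psi_{k-1}+t\eta_k\calE_k-7tNHG\eta_k^2}H\Big)\le1 .
\end{equation}

\paragraph{Step 4: stopping.} Let $T$ be the first $k\in\{j+1,\dots,n\}$ with $D_k>3u$, or $n+1$ if there is none. As $D_k$ is known before episode $k$, \eqref{eq:super} shows that
\[
\exp\Big(\frac1H\Big[\Psi_k+t\sum_{i=j+1}^k(\eta_i\calE_i-7NHG\eta_i^2)\Big]\Big),
\]
stopped at $T-1$, is a nonnegative supermartingale starting from one. By Ville's inequality, it stays below $e^\ell$ with probability at least $1-e^{-\ell}$. On this event, \eqref{eq:basic} and \eqref{eq:lower} give, for $j\le k<T$,
\begin{equation}\label{eq:final}
D_k+\sum_{i=j+1}^k\eta_i(J(\pi_i)-J(\pi))\le D_j+9NHGW+\frac{H\ell}t\le u,
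\end{equation}
because $H\ell/t=12H^2\ell u/G\le u/2$.

Suppose in addition that $J(\pi_i)\ge J(\pi)$ for all $j<i\le n$. If $T\le n$, then \eqref{eq:final} gives $D_{T-1}\le u$. Lemma~\ref{lem:shift}(c) then gives $D_T\le2u+2\eta_T^2H^4\le3u$, a contradiction. Hence $T=n+1$, and \eqref{eq:final} with $k=n$ proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:optimism}}\label{pf:optimism}
We drop $x$ from the notation. Let $\rho=1/K$, $t=\kappa/H$, and
\[
z_k=\frac t{q_k+\rho},\qquad X=1+z_k\tQ^k\ge1,\qquad\theta=\frac{z_k\tQ^k}X\in[0,1).
\]
By \eqref{eq:mean}, $\E_k[1+z_kQ^k]\le X\exp\big(z_kq_k(y_k-\tQ^k)/X\big)$. Since $y_k\ge0$,
\begin{align*}
\frac{z_kq_k(y_k-\tQ^k)}X+t(\tQ^k-y_k)
&=t(\tQ^k-y_k)\Big(1-\frac{q_k}{(q_k+\rho)X}\Big)\\
&\le\frac{t\tQ^k}X\Big(z_k\tQ^k+\frac\rho{q_k+\rho}\Big)=\theta\,(t\tQ^k+\rho)\le\theta(\kappa+\rho).
\end{align*}
By convexity, $Xe^{\theta(\kappa+\rho)}\le X(1-\theta+\theta e^{\kappa+\rho})=1+e^{\kappa+\rho}z_k\tQ^k$. Lemma~\ref{lem:shift}(b) gives $z_k\le e^\kappa z_{k-1}$, and $\lambda=2\kappa+\rho$. It follows that
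\[
e^{t(\tQ^k-y_k)}\,\E_k[1+z_kQ^k]\le1+z_{k-1}Q^{k-1}.
\]
So $(1+z_kQ^k)\exp\big(t\sum_{i\le k}(\tQ^i-y_i)\big)$ is a supermartingale starting from one. Its first factor is at least one, and Markov's inequality at $k=K$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:markov}}\label{pf:markov}
Let $\calG_k$ be the history before the transitions of iteration $k$. Let $p_k$ be the conditional law of the state after $B$ of these transitions, with $p_0=p_1$. Put $d_k=d^{\pi_k}$ and redefine $q_k(s,a)=p_k(s)\pi_k(a|s)$. Then $0\le Q^k\le H$, equation \eqref{eq:mean} holds, and \eqref{eq:basic} holds with $\calE_k=\langle d^\pi-d_k,\tQ^k-y_k\rangle$.

By the choice of $B$, $|P_\pi^B(s_0,s)/\nu^\pi(s)-1|\le1/(4K)$ for all $\pi$, $s_0$ and $s$. Changing $s_0$ therefore changes $P_\pi^B(s_0,s)$ by a factor of at most $e^{1/K}$. Replacing $\pi_{k-1}$ by $\pi_k$ changes it by a factor of at most $e^{\eta HB}$. Hence
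\begin{equation}\label{eq:drift}
p_k\ge\tilde\nu/2,\qquad p_k\ge e^{-\lambda}p_{k-1},\qquad p_k\le e^\lambda p_{k-1},\qquad q_k\ge e^{-\lambda}q_{k-1}.
\end{equation}
The state marginals, viewed as row vectors, satisfy $d_k-d_{k-1}=\gamma d_k(P_{\pi_k}-P_{\pi_{k-1}})(I-\gamma P_{\pi_{k-1}})^{-1}$. Since $\|\pi_k(\cdot|s)-\pi_{k-1}(\cdot|s)\|_1\le2\eta H$,
\begin{equation}\label{eq:dshift}
\sum_s|d_k(s)-d_{k-1}(s)|\le2\eta H^3\le2H\lambda .
\end{equation}
Define
\[
\calL_k(\pi)=D_k+\eta\sum_x\Big(\frac{d^\pi(x)}{q_k(x)}-w_k(x)\Big)Q^k(x),\qquad w_k(s,a)=\frac{d_k(s,a)}{q_k(s,a)}=\frac{d_k(s)}{p_k(s)}.
\]
The action probability cancels in $w_k$, which is why it needs no lower bound. By \eqref{eq:drift}, $d^\pi\tQ^k/q_k\le d^\pi Q^{k-1}/q_{k-1}$, and
\[
w_{k-1}(s,a)-e^{-\lambda}w_k(s,a)\le\frac{d_{k-1}(s)-e^{-2\lambda}d_k(s)}{p_{k-1}(s)}\le\frac2{\tilde\nu}\big(|d_{k-1}(s)-d_k(s)|+2\lambda d_k(s)\big).
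\]
By \eqref{eq:dshift}, the right side sums over $(s,a)$ to at most $4C\lambda$. Using \eqref{eq:mean} and \eqref{eq:basic} as in Lemma~\ref{lem:lyap}, we obtain for every $\calG_k$-measurable $\pi$,
\begin{equation}\label{eq:lyap2}
\eta(J(\pi_k)-J(\pi))\le\calL_{k-1}(\pi)-\E_k\calL_k(\pi)+4\eta CH\lambda .
\end{equation}
For $\pi=\pi^*$ we have $\calL_0\le H\log A$, and $\calL_K\ge-\eta CH$ because $\sum_xw_K\le C$. Summing \eqref{eq:lyap2} gives the first hypothesis of Lemma~\ref{lem:suffix}.

For $\pi=\pi_j$ we have $\calL_j=0$. With $m=K-j$, we have $\pi_j\ge e^{-m\lambda}\pi_K$, so
\[
w_K(s,a)-\frac{d_j(s,a)}{q_K(s,a)}\le\frac2{\tilde\nu}\big(|d_K(s)-d_j(s)|+m\lambda d_j(s)\big).
\]
By \eqref{eq:dshift}, the right side sums to at most $3C\lambda m$. Thus $\calL_K(\pi_j)\ge-3\eta CH\lambda m$. Summing \eqref{eq:lyap2} over $k>j$ gives the second hypothesis. \qed

\section{Conclusion}\label{sec:conclusion}
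Decaying the critic lets TD-PMD learn from its own data. On every episodic MDP, its last iterate converges at a rate that is optimal in $S$, $A$ and $K$ up to $\sqrt{\log A}$, and all iterates converge at this rate with high probability up to logarithms. The same update withstands adaptive costs and works on a single ergodic trajectory.

Two questions remain. One is whether a variant can close the gap between $H^5$ and the minimax $H^3$ while controlling every iterate. The other concerns function approximation. Our proofs use that the critic is nonnegative and is updated entry by entry, and a substitute for this structure would be needed there.

\end{document}
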